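\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Q}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\KR}{\mathsf{KR}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title[The Invariance of Convergence to the Truth]{Algorithmic Randomness, Maximal Inequalities, and the Invariance of Convergence to the Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\'evy's Upward Theorem, Doob's Consistency Theorem and the differentiation theorems of harmonic analysis each recover a function almost surely from certain of its averages. We show that for lower semi-computable functions they all lead to one and the same probability one set, the density random points. At a Martin-L\"of random point, the limit superior of a Bayesian agent's estimates of a bounded such function is the same number for every consistent effective experiment with discrete outcomes, noisy or not. Density randomness suffices for every effective local averaging method that obeys a maximal inequality, including averages over rectangles and over spheres. For any effective even approximate identity with small tails, the set of points of convergence is either empty or exactly the set of density randoms. Changing the class of functions yields no other tail-invariant notion at least as strong as Martin-L\"of randomness, and in particular never yields Martin-L\"of randomness itself. Finally, we determine the worst-case rate of convergence to the truth at each Martin-L\"of random sequence, up to a logarithmic term: it is given by the inverse Busy Beaver function relative to that sequence.
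\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Many almost sure theorems say that the value of a function $f$ at a point $x$ is the limit of averages of $f$ taken ever closer to $x$. In L\'evy's Upward Theorem the averages are the conditional expectations $\E_\nu[f\mid\mathscr{F}_n](x)$ along a generating filtration. In Doob's Consistency Theorem they are posterior means computed from a random sample. In harmonic analysis they are taken over balls, rectangles or spheres, or against a summability kernel. Each theorem comes with its own exceptional null set, about which the classical theory says little.

Algorithmic randomness can identify these sets once $f$ is required to be effective. For L\'evy's Theorem this was done in great generality by Huttegger, Walsh and Zaffora Blando.\footnote{\cite{HWZ}, building on \cite{MNZ}.} They show that a Bayesian agent's estimates of all lower semi-computable random variables in $L_p(\nu)$, for $p>1$, converge to the truth exactly on a set $\DR^\nu_\rho$ of \emph{density random} points. They draw the moral that the worlds at which the agent fails are not an arbitrary collection.

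However, the definition of $\DR^\nu_\rho$ mentions the disintegration $\rho$, which encodes the particular experiments that the agent performs. It is therefore left open that two agents with the same prior $\nu$ fail at different worlds, merely because they ask different questions or ask them in a different order. It is likewise left open that each theorem of harmonic analysis has its own randomness notion.

We show that none of this happens. Our main theorems vary in turn the evidence (Theorems~\ref{thm:levy} and~\ref{thm:doob}), the method of averaging (Theorems~\ref{thm:transfer} and~\ref{thm:dichotomy}) and the class of random variables (Theorem~\ref{thm:rigid}), and arrive each time at the same set. Theorem~\ref{thm:rates} then says how fast the convergence is.

\subsection{Effective probability and algorithmic randomness}

We use the terminology of \cite[\S1.1]{HWZ}. Throughout, $X$ is a computable Polish space and $\nu$ is a computable probability measure on it, so that $\nu(U)$ is uniformly left-c.e. for c.e. open $U$. We write $I_U$ for the indicator function of $U$.

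\begin{defn}\label{defn:core} (Tests and randomness).
\begin{enumerate}[leftmargin=*]
\item A function $f:X\to[0,\infty]$ is \emph{lower semi-computable} (\emph{lsc}) if the sets $\{f>q\}$ are c.e. open, uniformly in rational $q$. All our lsc functions are non-negative.
\item For computable $p\geq 1$, an \emph{$L_p(\nu)$ Martin-L\"of test} is an lsc $f$ with $\|f\|_p<\infty$.
\item $\MLR^\nu$ is the set of points at which all $L_1(\nu)$ Martin-L\"of tests (equivalently, all $L_p(\nu)$ Martin-L\"of tests) are finite.
\item $\KR^\nu$ is the intersection of the c.e. opens of measure one. It includes $\MLR^\nu$.
\end{enumerate}
\end{defn}

If $V_k$ is uniformly c.e. open and $\sum_k\nu(V_k)<\infty$, then $\sum_k I_{V_k}$ is a test, and so a point of $\MLR^\nu$ lies in only finitely many $V_k$. Integrals of lsc functions are uniformly left-c.e. We write $\lambda$ both for uniform measure on Cantor space and for Lebesgue measure on the torus $\T^d=\mathbb{R}^d/\mathbb{Z}^d$. For background on Cantor space, see \cite{DH}.

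\subsection{Charts, experiments, and averaging schemes}

The simplest kind of evidence is a refining sequence of partitions.

\begin{defn}\label{defn:chart} (Charts).
A \emph{chart} is a uniformly c.e. open family of \emph{cells} $B_\sigma$, for $\sigma$ in $\N^{<\N}$, with $B_\emptyset=X$ and $B_{\sigma j}\subseteq B_\sigma$, such that:
\begin{enumerate}[leftmargin=*]
\item on $\KR^\nu$, each $B_\sigma$ is the disjoint union of the $B_{\sigma j}$;
\item\label{defn:chart:2} each c.e. open is, uniformly, equal on $\KR^\nu$ to a c.e. union of cells.
\end{enumerate}
Cells may be empty. The \emph{level} of $B_\sigma$ is $|\sigma|$, and $B_n(x)$ is the cell of level $n$ containing the point $x$ of $\KR^\nu$. Writing $\E_\nu[f\mid B]$ for the average of $f$ over $B$ (zero if $B$ is null), the \emph{upper value} of $f$ at $x$ is
\[
f\up(x)=\limsup_n \E_\nu[f\mid B_n(x)].
\]
\end{defn}

The cylinders form a chart on Cantor space, and the open dyadic cubes form one on $\T^d$.

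More general evidence is given by the \emph{almost-full effective filtrations $\mathscr{F}_n$ with Kurtz disintegrations $\rho^{(n)}$} of \cite[Definitions 1.1, 1.3]{HWZ}. We need only the following features of these:
\begin{itemize}[leftmargin=*]
\item $\E_\nu[f\mid\mathscr{F}_n](x):=\int f\,d\rho^{(n)}_x$ is a version of the conditional expectation;
\item $x\mapsto\rho_x^{(n)}(U)$ is lsc, uniformly in $n$ and in c.e. open $U$;
\item for $x$ in $\KR^\nu$, the measure $\rho^{(n)}_x$ is a probability measure which gives measure one to $A\cap\KR^\nu$ whenever $x\in A\in\mathscr{F}_n$;
\item each c.e. open is equal on $\KR^\nu$ to a union of events from $\bigcup_n\mathscr{F}_n$.
\end{itemize}
The set $\DR^\nu_\rho$ consists of the $x$ in $\MLR^\nu$ with $\rho_x^{(n)}(U)\to I_U(x)$ for all c.e. open $U$.

In statistics the data are not determined by the state of the world, but are sampled from a distribution which depends on it.

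\begin{defn}\label{defn:experiment} (Experiments).
An \emph{effective experiment} is a uniformly lsc family of likelihoods $\ell_\sigma:X\to[0,1]$, for $\sigma$ in $\N^{<\N}$, such that $\ell_\emptyset=1$ and $\ell_\sigma=\sum_j\ell_{\sigma j}$ on $\KR^\nu$. For $x$ in $\KR^\nu$, let $P_x$ be the probability measure on $\N^\N$ with $P_x([\sigma])=\ell_\sigma(x)$. When $\int\ell_\sigma\,d\nu>0$, the \emph{posterior} $\nu_\sigma$ is the probability measure proportional to $\ell_\sigma\,d\nu$.

The experiment is \emph{consistent} if, for $\nu$-almost every $x$, one has $\nu_{\omega\uh m}\to\delta_x$ weakly for $P_x$-almost every $\omega$.
\end{defn}

Consistency is a purely classical condition. By Doob's Theorem it holds of all identifiable i.i.d. models,\footnote{\cite{Doob}.} but we do not assume independence.

The next definition is meant to cover the differentiation theorems of analysis.

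\begin{defn}\label{defn:scheme} (Averaging schemes).
An \emph{averaging scheme} assigns to each $x$ in $X$ non-empty sets $\mathcal{K}_0(x)\supseteq\mathcal{K}_1(x)\supseteq\cdots$ of Borel measures on $X$, which are probability measures when $x$ is in $\KR^\nu$. Let $T_ng(x)=\sup\{\int g\,d\kappa:\kappa\in\mathcal{K}_n(x)\}$. The scheme is \emph{$p$-admissible} if:
\begin{enumerate}[leftmargin=*]
\item (Effectivity). $T_0g$ is lsc, uniformly in lsc $g$.
\item (Locality). $T_n(gI_{X\setminus V})(x)\to0$ for all $x$ in $\KR^\nu$, all open $V$ containing $x$, and all $L_p(\nu)$ Martin-L\"of tests $g$.
\item (Maximal inequality). There is $C$ such that $\nu(T_0g>a)\leq Ca^{-p}\int g^p\,d\nu$ for all lsc $g$ and all $a>0$.
\end{enumerate}
\end{defn}

The measures in a scheme are allowed to be singular. Examples are in Appendix~\ref{sec:examples}.

\subsection{Statement of main results}

Our first theorem says that the upper value is intrinsic, even at points where convergence to the truth fails.

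\begin{thm}\label{thm:levy} (Invariance for L\'evy's Upward Theorem).
Let $x$ be in $\MLR^\nu$ and let $f$ be an $L_1(\nu)$ Martin-L\"of test.
\begin{enumerate}[leftmargin=*]
\item\label{thm:levy:1} The number $f\up(x)$ is the same for all charts.
\item\label{thm:levy:2} For every almost-full effective filtration with Kurtz disintegrations,
\[
f(x)\leq\liminf_n\E_\nu[f\mid\mathscr{F}_n](x)\leq\limsup_n\E_\nu[f\mid\mathscr{F}_n](x)\leq f\up(x).
\]
\end{enumerate}
\end{thm}

Hence the following definition depends on the measure alone.

\begin{defn}\label{defn:dr}
A point $x$ is \emph{density random}, written $x\in\DR^\nu$, if it is in $\MLR^\nu$ and $I_U\up(x)=0$ for every c.e. open $U$ not containing $x$.
\end{defn}

By the theorem, $\DR^\nu\subseteq\DR^\nu_\rho$ for every $\rho$, with equality whenever $\rho$ conditions on the cells of a chart. Some restriction is needed for equality: an agent who is told $x$ at the outset has $\rho^{(n)}_x=\delta_x$ and $\DR^\nu_\rho=\MLR^\nu$. The theorem also shows that density randomness is preserved by isomorphisms, and its proof gives a van Lambalgen theorem (Corollaries~\ref{cor:iso} and~\ref{cor:vl}).

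Noise does not alter the upper value either.

\begin{thm}\label{thm:doob} (Invariance for Doob's Consistency Theorem).
Fix any consistent effective experiment. Let $x$ be in $\MLR^\nu$ and let $f$ be bounded and lsc. Then for $P_x$-almost every $\omega$,
\[
f(x)\leq\liminf_m\int f\,d\nu_{\omega\uh m}\qquad\text{and}\qquad\limsup_m\int f\,d\nu_{\omega\uh m}=f\up(x).
\]
In particular, if $x$ is in $\DR^\nu$ then $\nu_{\omega\uh m}(U)\to I_U(x)$ with $P_x$-probability one for every c.e. open $U$, and otherwise there is a c.e. open $U$ for which this has $P_x$-probability zero.
\end{thm}

Next we leave conditional expectations behind.

\begin{thm}\label{thm:transfer} (Transfer Theorem).
Suppose that $\nu$ is atomless and $p\geq1$ is computable.
\begin{enumerate}[leftmargin=*]
\item\label{thm:transfer:1} For every $p$-admissible averaging scheme, every $L_p(\nu)$ Martin-L\"of test $f$ and every $x$ in $\DR^\nu$,
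\[
\lim_n\ \sup_{\kappa\in\mathcal{K}_n(x)}\int|f-f(x)|\,d\kappa=0.
\]
\item\label{thm:transfer:2} Let $k_n:X\times X\to[0,\infty]$ be uniformly lsc and symmetric, and put $K_ng(x)=\int k_n(x,y)g(y)\,d\nu(y)$. Suppose that $K_n1=1$ almost everywhere and that $K_ng\to g$ in $L_1(\nu)$ for all bounded Borel $g$. Then for every $L_1(\nu)$ Martin-L\"of test $f$ and every $x$ in $\MLR^\nu$,
\[
\limsup_nK_nf(x)\geq\tfrac12f\up(x).
\]
\end{enumerate}
\end{thm}

So density randomness is sufficient for every admissible scheme and, among the Martin-L\"of randoms, necessary for every sequence of symmetric kernels. It is, for example, the exact randomness notion for the strong differentiation theorem of Jessen, Marcinkiewicz and Zygmund, and for the spherical differentiation theorem of Stein and Bourgain.

For convolutions one need not even assume a maximal inequality.

\begin{thm}\label{thm:dichotomy} (Dichotomy for Approximate Identities).
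Let $p\geq1$ be computable, with conjugate exponent $q$. Let $\varphi_n:\T^d\to[0,\infty]$ be uniformly lsc and even, with $\int\varphi_n\,d\lambda=1$ and $\|\varphi_nI_{\{|t|>\delta\}}\|_q\to0$ for each $\delta>0$. Let $G$ be the set of $x$ such that $(\varphi_n*f)(x)\to f(x)<\infty$ for all $L_p(\lambda)$ Martin-L\"of tests $f$.

If $\varphi_n*f\to f$ almost everywhere for every $f$ in $L_p(\lambda)$, then $G=\DR^\lambda$. Otherwise $G$ is empty.
\end{thm}

The condition on the tails is the usual one which secures convergence at points of continuity. Evenness cannot be dropped, and the constant $\frac12$ in Theorem~\ref{thm:transfer} is optimal (Example~\ref{ex:onesided}).

Our last two theorems concern Cantor space with the uniform measure. It is asked in \cite[\S1.3]{HWZ} whether Martin-L\"of randomness can be characterised by convergence to the truth for a suitable class of tests. For a class $\mathcal{C}$ of $L_1(\lambda)$ Martin-L\"of tests, let $G(\mathcal{C})$ be the set of $x$ such that $\E_\lambda[f\mid[x\uh n]]\to f(x)<\infty$ for all $f$ in $\mathcal{C}$.

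\begin{thm}\label{thm:rigid} (Rigidity).
If $G(\mathcal{C})$ is included in $\MLR^\lambda$ and is closed under changing finitely many bits, then $G(\mathcal{C})=\DR^\lambda$.
\end{thm}

Since $\DR^\lambda\neq\MLR^\lambda$, the answer is negative. Difference randomness, which lies strictly between the two,\footnote{\cite{BHMN}, \cite{DM}.} is ruled out as well.

For rates, let $K^x$ be prefix-free complexity relative to $x$, and define
\[
\alpha^x(n)=\min_{t>n}K^x(t),\qquad e_n(f,x)=\sup_{m\geq n}\big|\E_\lambda[f\mid[x\uh m]]-f(x)\big|.
\]
We write $\alpha(n)$ for the unrelativised version. The function $\alpha^x$ is the inverse of the Busy Beaver function relative to $x$. Logarithms are to base two.

\begin{thm}\label{thm:rates} (Rates of Convergence to the Truth).
Let $x$ be in $\MLR^\lambda$.
\begin{enumerate}[leftmargin=*]
\item\label{thm:rates:1} For every $L_1(\lambda)$ Martin-L\"of test $f$, one has $e_n(f,x)\leq2^{-\alpha^x(n)+O(\log\alpha(n))}$.
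\item\label{thm:rates:2} There is a c.e. open $U$, not containing $x$, with $e_n(I_U,x)\geq2^{-\alpha^x(n)}$ for all large~$n$.
\item\label{thm:rates:3} For this $U$, the sequence $-\log e_n(I_U,x)/\alpha(n)$ has the same limit inferior and limit superior as $K^x(\Omega\uh k)/k$, where $\Omega$ is the halting probability.
\end{enumerate}
\end{thm}

Thus the worst-case exponents of convergence at $x$ are the effective Hausdorff and packing dimensions of $\Omega$ relative to $x$. The more a world knows about the halting problem, the more slowly the truth is learned there. Both exponents are $1$ if $x$ is $2$-random, and both are $\frac12$ if $x$ consists of the even bits of $\Omega$. The logarithmic term in (\ref{thm:rates:1}) cannot be replaced by a constant, since $\alpha^x(n)\to\infty$ while $\DR^\lambda\neq\MLR^\lambda$.

\subsection{Relation to previous work}

Density randomness arose from work on the covering problem for the $K$-trivial sets.\footnote{\cite{BHMN}, \cite{BGKNT}, \cite{DM}.} The invariance results known to us concern Lebesgue measure on the line. Khan and Miller proved that dyadic density one and full density one agree on the Martin-L\"of randoms.\footnote{\cite{Khan}.} Andrews, Cai, Diamondstone, Lempp and Miller characterised density randomness by the convergence of left-c.e. martingales, and Miyabe, Nies and Zhang characterised it by Lebesgue points of integrable lsc functions.\footnote{Both results are in \cite{MNZ}. Our Proposition~\ref{prop:madison} is their result, moved to atomless spaces.} The latter already handles kernels, such as Poisson's, which converge at all Lebesgue points. It does not reach eccentric rectangles, spheres, or arbitrary partitions, whose averages are not controlled by averages over balls.

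Effective versions of Doob's Theorem were given by Takahashi, for weak convergence of the posterior, and by Huttegger, Walsh and Zaffora Blando, for Schnorr random parameters and open sets of computable measure.\footnote{\cite{Tak}, \cite{HWZ2}.} The converse in the latter paper varies the statistical model. Theorem~\ref{thm:doob} treats all c.e. opens and is exact for each single model.

Franklin, Rodriguez and Rojas have recently studied Poisson integrals at random points.\footnote{\cite{FRR}. The arXiv version states that Martin-L\"of randomness suffices for radial convergence to $f(x)$ when $f$ is a difference of Martin-L\"of tests. This cannot hold as stated, since the Poisson integral of $I_{(0,\Omega)}$ tends to $\frac12$ at $\Omega$.} As for rates, \cite[Theorem 1.9]{HWZ} shows that at each density random sequence some test has no computable rate. Theorem~\ref{thm:rates} replaces this by nearly matching bounds. The connection between Busy Beaver functions and the convergence of $\Omega$ is classical.\footnote{See \cite{BS}.}

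Three ideas in the proofs are borrowed. Lemma~\ref{lem:iterate} is Ku\v{c}era's iteration argument, which has been used to prove effective ergodic theorems and to show that effectively closed sets have upper density one at their random members.\footnote{\cite{Kuc}, \cite{BDHMS}, \cite{BGKNT}.} The use of random translates for Theorem~\ref{thm:dichotomy} is that of Stein and Sawyer.\footnote{\cite{Stein61}, \cite{Sawyer}.} The counting in \S\ref{sec:rates} is modelled on the proof of symmetry of information. The principal new tool is Lemma~\ref{lem:pointwise}, by which a maximal inequality in measure becomes an inequality at each individual Martin-L\"of random point, with the same constant.

\subsection{Outline of paper}

We collect facts about charts in \S\ref{sec:charts} and prove the key lemmas in \S\ref{sec:lemmas}. Theorem~\ref{thm:levy} is proved in \S\ref{sec:levy}, Theorem~\ref{thm:doob} in \S\ref{sec:doob}, Theorems~\ref{thm:transfer}--\ref{thm:dichotomy} in \S\ref{sec:transfer}, Theorem~\ref{thm:rigid} in \S\ref{sec:rigid}, and Theorem~\ref{thm:rates} in \S\ref{sec:rates}. Appendix~\ref{sec:examples} contains the examples.

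\section{Elementary properties of charts}\label{sec:charts}

Charts always exist. Hoyrup and Rojas provide a computable basis of open balls $U_i$ whose closed counterparts $C_i$ have the same measure.\footnote{\cite{HR}; see also \cite[\S2.2]{HWZ}.} For binary $\sigma$, let $B_\sigma$ be the intersection over $i<|\sigma|$ of $U_i$ or $X\setminus C_i$, according as $\sigma(i)$ is $1$ or $0$. Let the other cells be empty.

\begin{prop}\label{prop:charts}
Fix a chart, and let $Mg=\sup_\sigma\E_\nu[g\mid B_\sigma]\cdot I_{B_\sigma}$.
\begin{enumerate}[leftmargin=*]
\item The reals $\nu(B_\sigma)$ are uniformly computable.
\item\label{prop:charts:2} If $x$ is in $\KR^\nu$, then $\nu(B_n(x))>0$, and each neighbourhood of $x$ includes $B_n(x)\cap\KR^\nu$ for large $n$. Hence $g(x)\leq\liminf_n\E_\nu[g\mid B_n(x)]\leq Mg(x)$ for lsc $g$.
\item\label{prop:charts:3} Given $n_0$ and a c.e. open $U$, one can enumerate pairwise incomparable strings of length $\geq n_0$ whose cells have union equal to $U$ on $\KR^\nu$.
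\item\label{prop:charts:4} If $g\geq0$ and $U$ is a union of cells below the cell $B$, on each of which $g$ has average $>a$, then $a\,\nu(U)\leq\int_Bg\,d\nu$. In particular $\nu(Mg>a)\leq a^{-1}\int g\,d\nu$.
\item\label{prop:charts:5} $Mg$ is lsc, uniformly in lsc $g$. If $g$ is also integrable, then $Mg$ is finite on $\MLR^\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The measures of the cells of one level are uniformly left-c.e. and sum to one, which gives (1).

For (2), if $B_n(x)$ were null, then the other cells of level $n$ would form a c.e. open of measure one omitting $x$. The claim about neighbourhoods is Definition~\ref{defn:chart}(\ref{defn:chart:2}) applied to a basic ball, and the inequality follows by lower semi-continuity.

For (3), enumerate $\sigma_0,\sigma_1,\ldots$ as in Definition~\ref{defn:chart}(\ref{defn:chart:2}). At step $i$, list the extensions of $\sigma_i$ of length $n_0+\max_{j\leq i}|\sigma_j|$ which extend no $\sigma_j$ with $j<i$.

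For (4), sum over those of the given cells whose indices are minimal.

For (5), when $a\geq0$ is rational the set $\{Mg>a\}$ is the union of the cells with $\int_{B_\sigma}g\,d\nu>a\,\nu(B_\sigma)$, and this is a c.e. condition. If $g$ is integrable, then the sets $\{Mg>2^k\}$ have summable measures.
\end{proof}

An \emph{isomorphism} between $(X,\nu)$ and $(X',\nu')$ is a pair of mutually inverse measure-preserving maps, each computable on an effective $G_\delta$ set of measure one. It restricts to a bijection between $\KR^\nu$ and $\KR^{\nu'}$ under which the traces of c.e. opens correspond uniformly. So it matches $\MLR^\nu$ with $\MLR^{\nu'}$, and it pulls charts back to charts, once each cell is intersected with its ancestors.

Every atomless $(X,\nu)$ is isomorphic to the unit interval with Lebesgue measure.\footnote{\cite{GHR}.} Pulling back the open dyadic intervals gives a \emph{halving chart}: its non-empty cells are indexed by the binary strings, and $\nu(B_\sigma)=2^{-|\sigma|}$.

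\section{Three Martin-L\"of lemmas: Iteration, Filling, and the Pointwise Maximal Inequality}\label{sec:lemmas}

Fix a chart. Families indexed by cells are understood to be indexed by the corresponding strings.

\begin{lem}\label{lem:iterate} (Iteration).
Let $\gamma<1$, and let $W_B$ be uniformly c.e. open with $\nu(W_B)\leq\gamma\,\nu(B)$ for each cell $B$. If $x$ is in $\MLR^\nu$, then $x\notin W_{B_n(x)}$ for infinitely many $n$.
\end{lem}

\begin{proof}
Suppose that $x\in W_{B_n(x)}$ for all $n\geq n_0$. Let $V_0=X$. Given $V_k$, use Proposition~\ref{prop:charts}(\ref{prop:charts:3}) to write it on $\KR^\nu$ as a disjoint union of cells $B$ of level $\geq n_0$, and let $V_{k+1}$ be the union of the corresponding $W_B$. The $V_k$ are uniformly c.e. open, $\nu(V_k)\leq\gamma^k$, and $x$ is in all of them. This contradicts $x\in\MLR^\nu$.
\end{proof}

\begin{lem}\label{lem:fill} (Filling).
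Let $U_B$ be c.e. open, uniformly in the cell $B$. Suppose that $x$ is in $\MLR^\nu$ and that $x\in U_{B_n(x)}$ for all $n$. Then
\[
\limsup_n\nu\big(U_{B_n(x)}\mid B_n(x)\big)=1.
\]
\end{lem}

\begin{proof}
Otherwise there is a rational $\gamma<1$ with $\nu(U_B\cap B)<\gamma\,\nu(B)$ for all but finitely many cells $B$ containing $x$. For each cell $B$, write $U_B\cap B$ on $\KR^\nu$ as a disjoint union of cells $J_0,J_1,\ldots$. Let $W_B$ be the union of those $J_k$ with $\sum_{i\leq k}\nu(J_i)<\gamma\,\nu(B)$. This is a c.e. condition, and $\nu(W_B)\leq\gamma\,\nu(B)$. Whenever $\nu(U_B\cap B)<\gamma\,\nu(B)$, all of the $J_k$ are included. So $x\in W_{B_n(x)}$ for all large $n$, contrary to Lemma~\ref{lem:iterate}.
\end{proof}

\begin{lem}\label{lem:pointwise} (Pointwise Maximal Inequality).
Let $T$ be an operator which sends lsc functions uniformly to lsc functions, and suppose that $\nu(Tg>a)\leq Ca^{-p}\int g^p\,d\nu$ for all lsc $g$ and $a>0$. Then for all $x$ in $\MLR^\nu$ and all lsc $g$,
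\[
\Big(\inf_nT\big(gI_{B_n(x)}\big)(x)\Big)^p\leq C\cdot(g^p)\up(x).
\]
\end{lem}

\begin{proof}
Let $a$ be a positive rational below the infimum, and put $U_B=\{T(gI_B)>a\}$. Since $gI_B$ is uniformly lsc, $U_B$ is uniformly c.e. open, and it contains $x$ whenever $B$ does. The maximal inequality for $gI_B$ gives
\[
\nu(U_B\mid B)\leq Ca^{-p}\,\E_\nu[g^p\mid B].
\]
By Lemma~\ref{lem:fill}, $1\leq Ca^{-p}(g^p)\up(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:levy}}\label{sec:levy}

\begin{proof}
For (\ref{thm:levy:1}), take two charts $B_\sigma$ and $B'_\sigma$, and compute $f\up$ in the first. Let $T$ be the operator $M$ of the second. By Proposition~\ref{prop:charts}, it satisfies the hypotheses of Lemma~\ref{lem:pointwise} with $C=p=1$. For fixed $n$ and all large $m$, the cell $B'_m(x)$ is included in $B_n(x)$ up to a null set. Hence
\[
\limsup_m\E_\nu[f\mid B'_m(x)]\leq\inf_nT\big(fI_{B_n(x)}\big)(x)\leq f\up(x).
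\]
Exchanging the two charts gives equality.

For (\ref{thm:levy:2}), let $Tg(y)=\sup_m\int g\,d\rho^{(m)}_y$. This is lsc uniformly in $g$, by the identity
\[
\int g\,d\rho^{(m)}_y=\sup_k\sum_{j\geq1}2^{-k}\rho^{(m)}_y(g>j2^{-k}).
\]
Doob's inequality gives the maximal inequality with $C=p=1$. If $V$ is a c.e. open containing $x$, then there is an event $A$ in some $\mathscr{F}_{m_0}$ with $x\in A$ and $A\cap\KR^\nu\subseteq V$. So $\rho^{(m)}_x(V)=1$ for all $m\geq m_0$. Taking $V=\{f>a\}$ for rational $a<f(x)$ gives the first inequality. Taking $V=B_n(x)$ and applying Lemma~\ref{lem:pointwise} as before gives the last.
\end{proof}

Since isomorphisms preserve charts, c.e. opens and Martin-L\"of randomness, we obtain:

\begin{cor}\label{cor:iso}
An isomorphism between $(X,\nu)$ and $(X',\nu')$ maps $\DR^\nu$ onto $\DR^{\nu'}$. In particular, density randomness on Cantor space is preserved by computable permutations of the bits.
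\end{cor}

Say that $y$ is \emph{density random relative to $x$} if it is Martin-L\"of random relative to $x$ and $\lambda(V\mid[y\uh m])\to0$ for each $x$-c.e. open $V$ not containing $y$.

\begin{cor}\label{cor:vl}
A pair $(x,y)$ of binary sequences is in $\DR^{\lambda\otimes\lambda}$ iff each of $x,y$ is density random relative to the other.
\end{cor}

\begin{proof}
By van Lambalgen's Theorem we may assume that the pair is Martin-L\"of random. We use the chart of products $[\sigma]\times[\tau]$ with $|\sigma|=|\tau|$.

Suppose that the pair is density random. An $x$-c.e. open omitting $y$ is a section $U_x$ of a c.e. open $U$ omitting $(x,y)$. The operator $Tg(u,v)=\sup_m\E_\lambda[g(u,\cdot)\mid[v\uh m]]$ satisfies the hypotheses of Lemma~\ref{lem:pointwise} with $C=p=1$, by Doob's inequality and Fubini. So $\limsup_m\lambda(U_x\mid[y\uh m])\leq I_U\up(x,y)=0$. The same holds with the coordinates exchanged.

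Conversely, let $P$ be an effectively closed set containing $(x,y)$, and let $\epsilon>0$ be rational. Choose $m_0$ such that $x$ is in
\[
Q=\{u:\lambda(P_u\mid[y\uh m])\geq1-\epsilon\text{ for all }m\geq m_0\}.
\]
This set is effectively closed relative to $y$, and so $\lambda(Q\mid[x\uh m])\geq1-\epsilon$ for large $m$. By Fubini, $P$ then has relative measure at least $(1-\epsilon)^2$ in $[x\uh m]\times[y\uh m]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:doob}}\label{sec:doob}

Fix a chart on $X$ and a consistent effective experiment. The \emph{joint measure} $\mu$ on $X\times\N^\N$ is given by $\mu(A\times[\sigma])=\int_A\ell_\sigma\,d\nu$. We abbreviate $\mu(X\times[\sigma])$ as $\mu(\sigma)$. On $\KR^\nu$, the function $1-\ell_\sigma$ is the sum of the other likelihoods of the same length. So it too is lower semi-continuous there, and $\ell_\sigma$ is continuous relative to $\KR^\nu$.

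\begin{prop}\label{prop:joint}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item The measure $\mu$ is computable, and $\mu(B\times[\sigma])$ is uniformly computable for cells~$B$.
\item\label{prop:joint:2} For c.e. open $W\subseteq X\times\N^\N$, the function $y\mapsto P_y(W_y)$ is uniformly equal on $\KR^\nu$ to an lsc function.
\item\label{prop:joint:3} If $x$ is in $\MLR^\nu$, then $(x,\omega)$ is in $\MLR^\mu$ for $P_x$-almost every $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The reals $\mu(B\times[\sigma])$ are uniformly left-c.e., and they sum to one when $B$ ranges over one level and $\sigma$ over one length. So they are computable. Every c.e. open is, up to a null set, a c.e. union of such products, and (1) follows by inclusion-exclusion.

For (2), write $W=\bigcup_iU_i\times[\sigma_i]$. On $\KR^\nu$, the value $P_y(W_y)$ is the supremum of $\sum_{i\in F}I_{U_i}(y)\ell_{\sigma_i}(y)$ over the finite sets $F$ for which the $\sigma_i$ are pairwise incomparable.

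For (3), let $g$ be an $L_1(\mu)$ Martin-L\"of test and $W^k=\{g>2^k\}$. By (2), the function $\sum_kP_y(W^k_y)$ is equal on $\KR^\nu$ to an $L_1(\nu)$ Martin-L\"of test. So it is finite at $x$, and $g(x,\omega)<\infty$ for $P_x$-almost every $\omega$. There are only countably many $g$.
\end{proof}

\begin{prop}\label{prop:concentrate}
There is a computable strictly increasing $m(\cdot)$ with $m(0)=0$ such that every $(x,\omega)$ in $\MLR^\mu$ satisfies, for all large $n$,
\[
\nu_{\omega\uh m}(B_n(x))\geq1-2^{-n}\quad\text{for all }m\geq m(n).
\]
\end{prop}

\begin{proof}
Let $R_{n,m}(x,\omega)=1-\nu_{\omega\uh m}(B_n(x))$. By Cauchy-Schwarz, omitting terms with zero denominator,
\[
\sum_j\frac{\mu(B\times[\sigma j])^2}{\mu(\sigma j)}\geq\frac{\mu(B\times[\sigma])^2}{\mu(\sigma)}.
\]
This says that, for fixed $n$, the sequence $R_{n,m}$ is a non-negative $\mu$-supermartingale for the filtration generated by $B_n(x)$ and $\omega\uh m$. Since cells are open, consistency implies that it tends to zero almost surely, and hence in mean. Its mean is $1-\sum_{B,\sigma}\mu(B\times[\sigma])^2/\mu(\sigma)$, summed over $B$ of level $n$ and $\sigma$ of length $m$, which is uniformly right-c.e. So we can compute strictly increasing $m(n)$ with $\int R_{n,m(n)}\,d\mu<4^{-n}$, starting from $m(0)=0$.

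Let $W^n$ be the union of the $B\times[\sigma]$ such that $B$ has level $n$, $|\sigma|\geq m(n)$, and $\mu(B\times[\sigma])<(1-2^{-n})\mu(\sigma)$. These sets are uniformly c.e. open, and $\mu(W^n)\leq2^{-n}$ by the maximal inequality for supermartingales. So a point of $\MLR^\mu$ is in only finitely many of them.
\end{proof}

Now we prove Theorem~\ref{thm:doob}.

\begin{proof}
By the two propositions, for $P_x$-almost every $\omega$ we have
\begin{equation}\label{eqn:local}
\nu_{\omega\uh m}(B)\to1\quad\text{for every cell $B$ containing $x$.}
\end{equation}
With Proposition~\ref{prop:charts}(\ref{prop:charts:2}) and lower semi-continuity, this gives the claim about the limit inferior.

\emph{The limit superior is at least $f\up(x)$.} Let $a$ be a rational with $0<a<f\up(x)$. For each $\sigma$, let $U_\sigma$ be the union of the cells $B$ with $\int_Bf\ell_\sigma\,d\nu>a\int_B\ell_\sigma\,d\nu$. It is uniformly c.e. open. Summing over the cells of this kind with minimal index gives, when $\mu(\sigma)>0$,
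\begin{equation}\label{eqn:post}
a\,\nu_\sigma(U_\sigma)\leq\int f\,d\nu_\sigma.
\end{equation}
If $\ell_\sigma(x)>0$, then $\ell_\sigma/\ell_\sigma(x)$ is uniformly close to $1$ on $B_n(x)\cap\KR^\nu$ for large $n$. Since $f\up(x)>a$, it follows that $x$ is in $U_\sigma$.

The sets $B\times[\sigma]$, with $B$ of level $n$ and $|\sigma|=m(n)$, are after reindexing the cells of level $n$ of a chart for $\mu$. To such a cell attach the c.e. open $U_\sigma\times\N^\N$. For $P_x$-almost every $\omega$, the pair $(x,\omega)$ is in $\MLR^\mu$ and all the $\ell_{\omega\uh m}(x)$ are positive. For such $\omega$, Lemma~\ref{lem:fill} applies in the joint space. Writing $\sigma_n=\omega\uh m(n)$, it gives
\[
\limsup_n\nu_{\sigma_n}\big(U_{\sigma_n}\mid B_n(x)\big)=1.
\]
By Proposition~\ref{prop:concentrate}, $\nu_{\sigma_n}(B_n(x))\to1$. So $\limsup_n\nu_{\sigma_n}(U_{\sigma_n})=1$, and (\ref{eqn:post}) yields $\limsup_m\int f\,d\nu_{\omega\uh m}\geq a$.

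\emph{The limit superior is at most $f\up(x)$.} Let $a>f\up(x)$ be rational, and let $E$ be the set of $\omega$ with $\limsup_m\int f\,d\nu_{\omega\uh m}>a$. We claim that for every $\sigma$,
\begin{equation}\label{eqn:zeroone}
P_x(E\cap[\sigma])\leq\frac{f\up(x)}{a}\,P_x([\sigma]).
\end{equation}
Since $f\up(x)/a<1$, L\'evy's zero-one law for $P_x$ then gives $P_x(E)=0$.

Fix $\sigma$ and a rational $c$ with $0<c<P_x(E\cap[\sigma])$. For each cell $B$, let $E_B$ be the union of the $[\tau]$ such that $\tau$ extends $\sigma$ and $\int_Bf\ell_\tau\,d\nu>a\,\mu(\tau)$. By Proposition~\ref{prop:joint}(\ref{prop:joint:2}), there are uniformly c.e. open sets $U_B$ which are equal on $\KR^\nu$ to $\{y:P_y(E_B)>c\}$. Markov's inequality, followed by a sum over the minimal $\tau$, gives
\[
c\,\nu(U_B)\leq\mu(X\times E_B)\leq\frac1a\int_Bf\ell_\sigma\,d\nu.
\]
Suppose that $x$ is in $B$. By (\ref{eqn:local}) and the boundedness of $f$, the set $E\cap[\sigma]$ is included in $E_B$ up to a $P_x$-null set. So $x$ is in $U_B$. By Lemma~\ref{lem:fill} and the continuity of $\ell_\sigma$ on $\KR^\nu$,
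\[
c\leq\frac1a\limsup_n\E_\nu[f\ell_\sigma\mid B_n(x)]=\frac{f\up(x)}{a}\,\ell_\sigma(x).
\]
This proves (\ref{eqn:zeroone}). The last sentence of the theorem is the case $f=I_U$.
\end{proof}

\section{Proof of Theorems~\ref{thm:transfer}--\ref{thm:dichotomy}}\label{sec:transfer}

In this section $\nu$ is atomless. By Theorem~\ref{thm:levy}(\ref{thm:levy:1}), we may work in a halving chart. The following is known for the uniform measure,\footnote{\cite{MNZ}.} and we include a short proof.

\begin{prop}\label{prop:madison}
If $x$ is in $\DR^\nu$ and $g$ is an $L_1(\nu)$ Martin-L\"of test, then $g\up(x)=g(x)$.
\end{prop}

\begin{proof}
Choose rationals $a>g(x)$ and $L>Mg(x)$. The c.e. opens $\{g>a\}$ and $A=\{Mg>L\}$ both omit $x$. Let $B$ be a cell containing $x$. Up to a null set, $A\cap B$ is a disjoint union of cells on whose parents $g$ has average at most $L$. On these cells $g$ has average at most $2L$. Outside $A$ we have $g\leq L$ almost everywhere, by Proposition~\ref{prop:charts}(\ref{prop:charts:2}). Hence
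\[
\E_\nu[g\mid B]\leq2L\,\nu(A\mid B)+L\,\nu(g>a\mid B)+a.
\]
Along the cells of $x$, the right-hand side tends to $a$.
\end{proof}

Now we prove Theorem~\ref{thm:transfer}(\ref{thm:transfer:1}).

\begin{proof}
Let $\delta>0$, choose a rational $a$ with $f(x)<a<f(x)+\delta$, and let $g=\max(f-a,0)$. Then $g^p$ is an $L_1(\nu)$ Martin-L\"of test vanishing at $x$, and so $(g^p)\up(x)=0$. By locality and Lemma~\ref{lem:pointwise},
\[
\limsup_mT_mg(x)\leq\inf_nT_0\big(gI_{B_n(x)}\big)(x)=0.
\]
The set $V=\{f>f(x)-\delta\}$ is an open neighbourhood of $x$, and everywhere
\[
|f-f(x)|\leq\delta+g+f(x)I_{X\setminus V}.
\]
Locality for the constant test $1$ gives $T_m(I_{X\setminus V})(x)\to0$. So $\limsup_mT_m(|f-f(x)|)(x)\leq\delta$.
\end{proof}

Part (\ref{thm:transfer:2}) needs a substitute for the Filling Lemma, since the kernels need not be conditional expectations. Symmetry allows us to control the measure of an open set through a quadratic form.

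\begin{proof}[Proof of Theorem~\ref{thm:transfer}(\ref{thm:transfer:2})]
Write $\langle g,h\rangle=\int gh\,d\nu$. On $\KR^\nu\times\KR^\nu$, each set $\{k_n>q\}$ is a c.e. union of products of cells. So $k_n$ is there the supremum of a computable increasing sequence of rational step functions. These can be made symmetric by taking maxima with their transposes. Since $k_n$ has integral one, we can compute a level $N(n)$ and a symmetric $k'_n$, rational and constant on products of cells of level $N(n)$, such that $0\leq k'_n\leq k_n$ on $\KR^\nu\times\KR^\nu$ and $k'_n$ has integral $>1-2^{-n}$. The associated operators satisfy $K'_n1\leq1$ almost everywhere, and
\begin{equation}\label{eqn:approxid}
\langle K'_nI_B,I_B\rangle\to\nu(B)\quad\text{for every cell }B.
\end{equation}

Let $a$ be a rational with $0<a<f\up(x)$. Let $U_n$ be the union of the cells of level $\geq N(n)$ on which $f$ has average $>a$. These sets are uniformly c.e. open and contain $x$. By Proposition~\ref{prop:charts}(\ref{prop:charts:4}), $a\,\nu(U_n\cap D)\leq\int_Df\,d\nu$ for each cell $D$ of level $N(n)$. Hence
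\[
a\,K'_nI_{U_n}(x)\leq K'_nf(x)\leq K_nf(x).
\]
So it suffices to show that $\limsup_nK'_nI_{U_n}(x)\geq\frac12$.

Suppose instead that $K'_nI_{U_n}(x)\leq\theta$ for all $n\geq n_0$, where $\theta<\frac12$ is rational. Choose a rational $\eta$ with $0<\eta<\frac12-\theta$, so that $\gamma=(1+\eta)/(2-2\theta-\eta)<1$. Given a non-empty cell $B$, we enumerate a set $W=W_B$ as follows. By (\ref{eqn:approxid}), find $n\geq n_0$ with $\langle K'_nI_B,I_B\rangle>(1-\eta)\nu(B)$. Write $U_n\cap B$ on $\KR^\nu$ as a disjoint union of non-empty cells $J_0,J_1,\ldots$ of level $\geq N(n)$, each with $\nu(J_i)\cdot\max k'_n\leq\eta$. Let $W_i$ be the union of the cells accepted before step $i$. The function $K'_nI_{W_i}$ has a constant rational value on $J_i$, and we accept $J_i$ iff this value is at most $\theta$. Let $W$ be the union of the accepted cells.

If $x$ is in $B$, then the $J_i$ containing $x$ is accepted, because $K'_nI_{W_i}(x)\leq K'_nI_{U_n}(x)\leq\theta$. So $x$ is in $W_B$.

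By symmetry, accepting $J_i$ increases $\langle K'_nI_{W_i},I_{W_i}\rangle$ by
\[
2\langle K'_nI_{W_i},I_{J_i}\rangle+\langle K'_nI_{J_i},I_{J_i}\rangle\leq(2\theta+\eta)\,\nu(J_i).
\]
So $\langle K'_nI_W,I_W\rangle\leq(2\theta+\eta)\nu(W)$. On the other hand, by symmetry and $K'_n1\leq1$,
\[
\langle K'_nI_W,I_W\rangle\geq\langle K'_nI_B,I_B\rangle-2\nu(B\setminus W)\geq2\nu(W)-(1+\eta)\nu(B).
\]
Together these give $\nu(W_B)\leq\gamma\,\nu(B)$, which contradicts Lemma~\ref{lem:iterate}.
\end{proof}

Now we turn to Theorem~\ref{thm:dichotomy}.

\begin{proof}
Let $Tg=\sup_n\varphi_n*g$, which is lsc uniformly in lsc $g$. The tail condition implies that $\varphi_n*g\to g$ uniformly for continuous $g$, and in $L_1(\lambda)$ for integrable $g$. By definition, $G\subseteq\MLR^\lambda$.

First suppose that there is $C$ with $\lambda(Tg>a)\leq Ca^{-p}\|g\|_p^p$ for all $a>0$ and all non-negative $g$ in $L_p(\lambda)$. Since the continuous functions are dense, $\varphi_n*f\to f$ almost everywhere for all $f$ in $L_p(\lambda)$. The scheme $\mathcal{K}_n(x)=\{\varphi_m(x-y)\,dy:m\geq n\}$ is $p$-admissible, with locality coming from H\"older's inequality and the tail condition. So $\DR^\lambda\subseteq G$ by Theorem~\ref{thm:transfer}(\ref{thm:transfer:1}). Conversely, let $x$ be in $G$ and let $U$ be a c.e. open omitting $x$. By Theorem~\ref{thm:transfer}(\ref{thm:transfer:2}), $I_U\up(x)\leq2\lim_n(\varphi_n*I_U)(x)=0$. So $G=\DR^\lambda$.

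Now suppose that there is no such $C$. We show that almost everywhere convergence fails and that $G$ is empty. Let $r,L\geq1$. By homogeneity there is $g\geq0$ such that $E=\{Tg>1\}$ has $\lambda(E)>L\|g\|_p^p$. Let $m=\lceil r/\lambda(E)\rceil$. For independent uniform $t_1,\ldots,t_m$, the expected measure of the complement of $\bigcup_i(E+t_i)$ is $(1-\lambda(E))^m\leq e^{-r}$. So for some choice of the $t_i$, the function $h=\max_ig(\cdot-t_i)$ has $\lambda(Th>1)\geq1-e^{-r}$ and $\|h\|_p^p\leq2r/L$. Thus for each $k$ there is $h\geq0$ with
\begin{equation}\label{eqn:sawyer}
\|h\|_p<4^{-k}\qquad\text{and}\qquad\lambda(Th>1)>1-2^{-k}.
\end{equation}

The second condition is witnessed by finitely many $\varphi_n$, and each convolution is continuous on $L_p(\lambda)$. So (\ref{eqn:sawyer}) is an open condition on $h$, and it holds of some non-negative rational step function on open dyadic cubes. For such functions it is a c.e. condition, and so we can compute a witness $h_k$.

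Then $f=\sum_k2^kh_k$ is an $L_p(\lambda)$ Martin-L\"of test, and each $\{Tf>j\}$ is a c.e. open of measure one. So $Tf=\infty$ on $\MLR^\lambda$. But each $\varphi_n*f$ is an $L_1(\lambda)$ Martin-L\"of test, and so is finite there. Hence $(\varphi_n*f)(x)$ is an unbounded sequence of reals for every $x$ in $\MLR^\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We write $h(\sigma)$ for $\E_\lambda[h\mid[\sigma]]$. We use two standard facts. First, there are c.e. opens $O_0,O_1,\ldots$, whose intersection is the complement of $\MLR^\lambda$, such that whenever $V_j$ is uniformly c.e. open with $\lambda(V_j)\leq2^{-j}$, each $O_c$ includes some $V_j$. Second, by a theorem of Ku\v{c}era, any Martin-L\"of random sequence can be moved into any effectively closed set of positive measure by changing finitely many bits.\footnote{For the first fact, use the usual construction of a universal test \cite{DH}. For the second, see \cite[\S2.1]{BDHMS}.}

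By Proposition~\ref{prop:madison}, $\DR^\lambda\subseteq G(\mathcal{C})$. Assume the hypotheses of the theorem, and suppose towards a contradiction that $z$ is in $G(\mathcal{C})\setminus\DR^\lambda$. Then every finite variant of $z$ is in $G(\mathcal{C})$ and in $\MLR^\lambda\setminus\DR^\lambda$. We shall build a non-random element of $G(\mathcal{C})$.

Call $\tau$ an \emph{$(h,q)$-safe extension} of $\sigma$ if $\sigma\prec\tau$ and $h(\rho)<q$ whenever $\sigma\preceq\rho\preceq\tau$.

\begin{prop}\label{prop:safe}
Let $h$ be a finite positive rational combination of elements of $\mathcal{C}$, and let $h(\sigma)<q$.
\begin{enumerate}[leftmargin=*]
\item For each $c$, there is an $(h,q)$-safe extension $\tau$ of $\sigma$ with $[\tau]\subseteq O_c$.
\item For each $\epsilon>0$, there is an $(h,q)$-safe extension $\tau$ of $\sigma$ with $h(\tau)<\inf_{[\tau]}h+\epsilon$.
\end{enumerate}
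\end{prop}

\begin{proof}
Choose a rational $a$ with $h(\sigma)<a<q$. The set of $y\succ\sigma$ with $h(y\uh n)\leq a$ for all $n\geq|\sigma|$ is effectively closed, and it has positive measure by Proposition~\ref{prop:charts}(\ref{prop:charts:4}). So it contains a finite variant $y$ of $z$. Let $b_n=\inf_{[y\uh n]}h$. Since $y$ is in $G(\mathcal{C})$, we have $h(y\uh n)\to h(y)\leq a$. By lower semi-continuity, $b_n$ increases to $h(y)$. So $h(y\uh n)-b_n\to0$, which gives (2).

For (1), choose a c.e. open $A$ omitting $y$ with $I_A\up(y)>0$. Write $A=\bigcup_{w\in S}[w]$ with $S$ c.e. and prefix-free, and put $V_j=\bigcup_{w\in S}[w0^j]$. Then $\lambda(V_j)\leq2^{-j}$, and so we can fix $j$ with $V_j\subseteq O_c$. Since no $w$ in $S$ is an initial segment of $y$,
\[
\limsup_n\lambda(V_j\mid[y\uh n])=2^{-j}I_A\up(y)>0.
\]
Let $D_n$ be the union of the $[\rho]$ with $\rho\succeq y\uh n$ and $h(\rho)\geq q$. Doob's inequality for $h-b_n$ on $[y\uh n]$ gives
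\[
\lambda(D_n\mid[y\uh n])\leq\frac{h(y\uh n)-b_n}{q-a}\to0.
\]
So for some $n>|\sigma|$ there is a point in $(V_j\cap[y\uh n])\setminus D_n$. A sufficiently long initial segment of this point is as required.
\end{proof}

Now we complete the proof of Theorem~\ref{thm:rigid}.

\begin{proof}
The class $\mathcal{C}$ is countable and non-empty. List it as $f_0,f_1,\ldots$, allowing repetitions. We choose strings $\sigma_k$, reals $q_k$ and positive rationals $w_k$ so that $h_k=\sum_{i\leq k}w_if_i$ satisfies $h_k(\sigma_k)<q_k$. Begin with $\sigma_0=\emptyset$, $w_0=1$ and $q_0>\int f_0\,d\lambda$.

At step $k$, apply both parts of Proposition~\ref{prop:safe} in turn. This gives an $(h_k,q_k)$-safe extension $\sigma_{k+1}$ of $\sigma_k$ with $[\sigma_{k+1}]\subseteq O_k$, and a real $q_{k+1}$ with
\[
h_k(\sigma_{k+1})<q_{k+1}<\min\Big(q_k,\ \inf_{[\sigma_{k+1}]}h_k+2^{-k}\Big).
\]
Then choose $w_{k+1}$ so small that $h_{k+1}(\sigma_{k+1})<q_{k+1}$.

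The sequence $x=\bigcup_k\sigma_k$ is in every $O_k$, and so is not in $\MLR^\lambda$. Since the $h_k$ increase and the $q_k$ decrease, safety gives $h_k(x\uh n)<q_{k+1}$ for all $n\geq|\sigma_{k+1}|$. So $h_k(x)$ is finite, and $h_k\up(x)\leq h_k(x)+2^{-k}$. Each $f_i$ satisfies $\liminf_nf_i(x\uh n)\geq f_i(x)$, and therefore
\[
w_i\big(f_i\up(x)-f_i(x)\big)\leq2^{-k}\quad\text{for all }k\geq i.
\]
Thus $f_i(x\uh n)\to f_i(x)<\infty$ for every $i$. So $x$ is in $G(\mathcal{C})\setminus\MLR^\lambda$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:rates}}\label{sec:rates}

We slow down the universal prefix-free oracle machine so that a computation which halts in $t$ steps has program length, oracle use and output at most $t$. Let $\Omega_s$ be the total weight of the programs which halt within $s$ steps with the empty oracle. A shortest program for a number $t>n$ runs for more than $n$ steps, and so
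\begin{equation}\label{eqn:omega}
2^{-\alpha(n)}\leq\Omega-\Omega_n.
\end{equation}
The constants in this section may depend on $f$ and $x$.

\begin{proof}[Proof of (\ref{thm:rates:1})]
Write $f=\sup_sf_s$, where $f_s$ is a computable increasing sequence of non-negative rational step functions and $f_s$ depends only on the first $s$ bits. Let $\beta_s=\int f_s\,d\lambda+\Omega_s$ and $\beta=\lim_s\beta_s$, so that $\beta_s<\beta$ for all $s$. Let $s(k,i)$ be the least $s$, if there is one, with $\beta_s>i2^{-k}$. Let $i_k$ be the greatest $i$ for which this is defined, and let $s_k=s(k,i_k)$. Then $s_k$ is non-decreasing and unbounded, $\beta-\beta_{s_k}<2^{-k}$, and $i_{k+1}$ is $2i_k$ or $2i_k+1$.

Define uniformly lsc functions
\[
g_{k,i}=\sup\big\{f_t-f_{s(k,i)}:t\geq s(k,i)\text{ and }\beta_t\leq(i+1)2^{-k}\big\},
\]
taken to be zero if $s(k,i)$ is undefined or there is no such $t$. Then $\int g_{k,i}\,d\lambda\leq2^{-k}$ and $g_{k,i_k}=f-f_{s_k}$.

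Let $N_{k,j}(y)$ be the number of $i$ with $Mg_{k,i}(y)>2^{-j}$. By Proposition~\ref{prop:charts}(\ref{prop:charts:4}),
\[
\int N_{k,j}\,d\lambda\leq(i_k+1)2^{j-k}\leq(\beta+1)2^j.
\]
So $\sum_{k\geq1}\sum_{j\leq k}k^{-3}2^{-j}N_{k,j}$ is an $L_1(\lambda)$ Martin-L\"of test, and $N_{k,j}(x)=O(k^32^j)$ for $j\leq k$. It follows that for all natural numbers $j$,
\begin{equation}\label{eqn:count}
M(f-f_{s_k})(x)>2^{-j}\quad\text{implies}\quad K^x(s_{k+1})\leq j+O(\log k).
\end{equation}
For $j\leq k$, we describe $s_{k+1}$ by giving $k$, $j$, the position of $i_k$ in an $x$-computable enumeration of the set counted by $N_{k,j}(x)$, and the last bit of $i_{k+1}$. For $j>k$, we just give $k$ and $i_{k+1}$.

Given large $n$, choose $k$ with $s_k\leq n<s_{k+1}$. Then $\alpha^x(n)\leq K^x(s_{k+1})$. Also $\Omega-\Omega_n<2^{-k}$, and so $k<\alpha(n)$ by (\ref{eqn:omega}). Let $g=f-f_{s_k}$. For $m\geq n$ we have
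\[
\E_\lambda[f\mid[x\uh m]]-f(x)=\E_\lambda[g\mid[x\uh m]]-g(x),
\]
and both terms on the right lie in $[0,Mg(x)]$. Hence $e_n(f,x)\leq Mg(x)\leq Mf(x)<\infty$. If $e_n(f,x)>0$, let $j$ be the least natural number with $2^{-j}<e_n(f,x)$. Then $e_n(f,x)\leq\max(2,Mf(x))\cdot2^{-j}$, while (\ref{eqn:count}) gives $j\geq\alpha^x(n)-O(\log\alpha(n))$.
\end{proof}

\begin{proof}[Proof of (\ref{thm:rates:2})]
Let $S$ be the computable set of pairs $(\tau,\pi)$ such that the program $\pi$ halts with oracle $\tau$ in exactly $|\tau|$ steps. For each oracle, the halting programs have total weight at most one. Integrating over oracles gives $\sum_{(\tau,\pi)\in S}\lambda([\tau\pi])\leq1$. So there is $n_0$ such that $x$ is not in the c.e. open
\[
U=\bigcup\big\{[\tau\pi]:(\tau,\pi)\in S\text{ and }|\tau|\geq n_0\big\}.
\]
Let $n\geq n_0$, and let $\pi$ be a program of length $\alpha^x(n)$ which outputs some $t>n$ with oracle $x$. Its running time $m$ exceeds $n$, and $(x\uh m,\pi)$ is in $S$. So $\lambda(U\mid[x\uh m])\geq2^{-\alpha^x(n)}$.
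\end{proof}

\begin{proof}[Proof of (\ref{thm:rates:3})]
By (\ref{thm:rates:1}) and (\ref{thm:rates:2}), $-\log e_n(I_U,x)=\alpha^x(n)+O(\log\alpha(n))$. So it suffices to consider $\alpha^x(n)/\alpha(n)$. Use the notation from the proof of (\ref{thm:rates:1}) with $f=0$, so that $i_k$ is the number with binary digits $\Omega\uh k$.

Let $s_k\leq n<s_{k+1}$. Then $s_{k+1}$ can be computed from $\Omega\uh k$ and one bit. Conversely, $\Omega\uh k$ can be computed from $k$ and any $t>n$. So $\alpha^x(n)=K^x(\Omega\uh k)+O(\log k)$. Likewise $\alpha(n)=k+O(\log k)$, since $\Omega$ is random.

It remains to see that the indices $k$ which arise in this way are dense enough. Given any $k$, let $k'\geq k$ be the index for $n=s_k$. Then $\Omega\uh k'$ can be computed from $\Omega\uh k$ and $k'$. By randomness $k'=k+O(\log k)$, and so $K^x(\Omega\uh k')/k'-K^x(\Omega\uh k)/k\to0$.
\end{proof}

\section{Conclusion}

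For lower semi-computable random variables, the points of convergence to the truth are fixed by the prior. Whether an agent converges at a Martin-L\"of random world, and by how much the estimates of a bounded quantity overshoot when convergence fails, is the same for all consistent effective experiments with discrete outcomes. This supplies a premise needed by the Bayesian reply to the charge of arbitrariness, since the exceptional worlds cannot be attributed to the choice of experiment. The same set governs the admissible differentiation theorems of analysis, and the worst-case speed of convergence measures what the world knows about the halting problem.

We have not settled the following.

\begin{Q}
In Corollary~\ref{cor:vl}, is it enough that $x$ be density random and $y$ be density random relative to $x$?
\end{Q}

\begin{Q}
Which sets $G$ arise in Theorem~\ref{thm:dichotomy} when the kernels are not even?
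\end{Q}

\appendix

\section{Examples of averaging schemes}\label{sec:examples}

All three examples are on the torus. In the first two, locality holds because the supports of the measures shrink to $x$.

\begin{ex} (Rectangles).
Let $\mathcal{K}_n(x)$ consist of the normalised Lebesgue measures on the axis-parallel boxes containing $x$ whose sides are shorter than $2^{-n-2}$. The supremum defining $T_0g$ may be taken over open boxes with rational corners, and so $T_0g$ is uniformly lsc. The maximal inequality holds for every $p>1$.\footnote{\cite{JMZ}.} The boxes include the dyadic cubes. So for computable $p>1$, a point $x$ is in $\DR^\lambda$ iff, for each $L_p(\lambda)$ Martin-L\"of test $f$, the averages of $f$ over boxes of arbitrary eccentricity shrinking to $x$ tend to $f(x)<\infty$.
\end{ex}

\begin{ex} (Spheres).
Let $d\geq2$, and let $\mathcal{K}_n(x)$ consist of the normalised surface measures on the spheres about $x$ of radius less than $2^{-n-2}$. The spherical mean of an lsc function is lsc jointly in the centre and the radius. So the supremum may be taken over rational radii, and $T_0g$ is uniformly lsc. For $p>d/(d-1)$, the maximal inequality for continuous functions is due to Stein and Bourgain,\footnote{\cite{Stein76} for $d\geq3$, and \cite{Bour} for $d=2$.} and it passes to lsc functions by monotone convergence. So for computable $p>d/(d-1)$, the spherical means of each $L_p(\lambda)$ Martin-L\"of test converge to its value at every point of $\DR^\lambda$.

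This property again characterises $\DR^\lambda$. Averages over balls are mixtures of spherical means, and each dyadic cube containing $x$ lies in a ball about $x$ of comparable volume.
\end{ex}

\begin{ex}\label{ex:onesided} (One-sided averages).
View $\Omega$ as a point of $\T^1$ and let $f=I_{(0,\Omega)}$. The binary expansion of $\Omega$ has arbitrarily long runs of ones. So $f\up(\Omega)=1$, and $\Omega$ is not density random. The small centred averages of $f$ at $\Omega$ equal $\frac12$, and so the constant in Theorem~\ref{thm:transfer}(\ref{thm:transfer:2}) is optimal.

Now let $K_ng(x)$ be the average of $g$ over $(x,x+2^{-n})$. We claim that $K_nI_U(\Omega)\to0$ for every c.e. open $U$ omitting $\Omega$. Otherwise there is a rational $\epsilon>0$ such that $U$ has relative measure $>\epsilon$ in $(\Omega,r)$ for dyadic rationals $r$ arbitrarily close to $\Omega$. Let $U_s$ be finite unions of rational intervals increasing to $U$.

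Given a dyadic interval $B$, enumerate $W_B$ as follows. At stage $s$, unless an interval is pending, look for the greatest multiple $r>\Omega_s$ of $2^{-s}$ such that $(\Omega_s,r)\subseteq B$ and $U_s$ has relative measure $>\epsilon$ in $(\Omega_s,r)$. If there is one, put the interior of $(\Omega_s,r)\setminus U_s$ into $W_B$, and let this interval be pending until $\Omega_t\geq r$. The chosen intervals are disjoint, and so $\lambda(W_B)\leq(1-\epsilon)\lambda(B)$. If $\Omega$ is in $B$, then some $r>\Omega$ is eligible at all large stages. So one such $r$ is eventually chosen, and $\Omega$ is in $W_B$. This contradicts Lemma~\ref{lem:iterate}.

Finally, let $p>1$, let $g$ be an $L_p(\lambda)$ Martin-L\"of test, and let $a>g(\Omega)$ be rational. By H\"older's inequality,
\[
K_ng(\Omega)\leq a+\big(K_n(g^p)(\Omega)\big)^{1/p}\big(K_nI_{\{g>a\}}(\Omega)\big)^{1/q}.
\]
The first factor is bounded, by the Hardy-Littlewood inequality and the randomness of $\Omega$, and the second tends to zero. With lower semi-continuity this gives $K_ng(\Omega)\to g(\Omega)$. So for these kernels the set $G$ of Theorem~\ref{thm:dichotomy} contains $\Omega$, and is neither empty nor $\DR^\lambda$.
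\end{ex}

\end{document}
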